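\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\cross}{cr}

\begin{document}

\title{A fixed matching theorem:\\
compatible transformations to minimum-weight matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $2n$ points in the plane in general position. They are either
uncolored, or half red and half blue, in which case every matching edge has to
join the two colors. Two plane perfect matchings are \emph{compatible} if no
edge of one crosses an edge of the other. In both settings any two such
matchings are known to be connected by compatible steps, but the known
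transformations take no account of length.

We prove that a plane perfect matching has minimum total length if and only if
no compatible perfect matching is shorter. Moreover, a matching of minimum
length can always be reached in at most $n$ compatible steps, each of which
decreases the length. For red and blue points this bound is asymptotically
tight. The result is the counterpart for matchings of the fixed tree theorem of
Aichholzer, Aurenhammer, and Hurtado. It shows that the transformation graphs
of matchings stay connected below every length threshold.
\end{abstract}

\section{Introduction}

All graphs in this paper are drawn with straight edges. A graph is \emph{plane}
if no two edges cross and no edge has a vertex in its interior. Two plane graphs
on the same points are \emph{compatible} if their union is plane. Throughout,
$P$ is a set of $2n$ points with no three on a line, and a \emph{perfect
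matching} on $P$ is always meant to be plane. The \emph{weight} $w(M)$ of a set
$M$ of segments is its total Euclidean length. A \emph{transformation of length
$k$} is a sequence $M_0,\dots,M_k$ of perfect matchings in which neighbors are
compatible. The \emph{transformation graph} has the perfect matchings as nodes
and the compatible pairs as edges.

Houle et al.~\cite{houle} proved that the transformation graph is connected,
and that the triangulations of $P$ that contain a perfect matching are
connected by edge flips. Aichholzer et al.~\cite{compatible} bounded the
diameter of the transformation graph by $O(\log n)$, and Razen~\cite{razen}
found point sets for which it is $\Omega(\log n/\log\log n)$.

Now let $P=B\cup R$ consist of $n$ blue and $n$ red points. A
\emph{$BR$-matching} is a perfect matching in which every edge has one endpoint
of each color, and transformations may only use $BR$-matchings. Aloupis et
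al.~\cite{aloupis} showed that the transformation graph remains connected.
Aichholzer, Barba, Hackl, Pilz, and Vogtenhuber~\cite{linear} then showed that
its diameter is at most $2n$. Both proofs move toward a canonical matching
defined by ham-sandwich cuts.

The best known canonical matching is a different one. Two crossing segments can
always be exchanged for two of smaller total length, so a pairing of minimum
weight is plane, with or without colors. Uncrossing stops at the first plane
matching it meets, however, and says nothing about how to improve it. The
transformations mentioned above do not control the weight either.

For spanning trees, compatibility and weight are closely linked. The
\emph{fixed tree theorem} of Aichholzer, Aurenhammer, and Hurtado~\cite{aah}
says that a plane spanning tree with no lighter compatible spanning tree is a
minimum spanning tree. They also showed that passing repeatedly to a lightest
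compatible tree reaches the optimum in $O(\log n)$ steps. A tree that is not
optimal can be improved by exchanging a single edge, whereas a matching may
need all $n$ of its edges exchanged at once. Accordingly, local-to-global
results for matchings based on small exchanges give only approximations;
see~\cite{biniaz} for maximum weight.

We prove that an exact fixed point theorem nevertheless holds for matchings,
with or without colors. Every matching has a transformation of length at most
$n$ to a matching of minimum weight, along which the weight strictly decreases
(Theorem~\ref{thm:main}). Thus the weight has no local minima on the
transformation graph other than the global ones. The connectivity results
of~\cite{houle,aloupis} and the linear diameter of~\cite{linear} hold for the
matchings below any weight threshold. The optimality criterion extends to
transportation plans with arbitrary masses. For uncolored points we also show
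that a lightest compatible matching can be found in polynomial time, and that
iterating this step reaches the optimum within $n^2$ rounds.

The proof describes matchings by potentials on the faces of a plane graph, a
classical device for planar flows~\cite{khuller}. The way we count steps is the
analysis of steepest descent for $L$-convex functions~\cite{murota,kolmogorov},
which we reprove in the form needed. Replacing a corner by a convex chain is
also a familiar operation~\cite{hoffmann,damian}. The new ingredient is
Lemma~\ref{lem:key}: a steepest descent step, taken over flows and with no
planarity constraint, automatically yields a compatible matching.

\section{The main result}\label{sec:main}

We begin with $P=B\cup R$. The uncolored case will follow from this one. Let
$\opt$ be the minimum weight of a $BR$-matching. Let $V$ consist of $P$ and all
points in which two segments spanned by $P$ cross. These segments, cut at the
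points of $V$, form a plane graph $\A$.

A \emph{flow} on a plane graph assigns an integer
$\varphi(u,v)=-\varphi(v,u)$ to each directed edge. Its weight is
$w(\varphi)=\sum |\varphi(u,v)|\,|uv|$, where each edge is counted once. We view
a $BR$-matching as the flow on $\A$ that sends one unit along each of its edges
from red to blue. Any flow with the same net outflows contains $n$ paths from
the red points to distinct blue points, and so has weight at least $\opt$.

A \emph{height function} $h$ assigns an integer to each face, including the
outer one. It defines the flow
\[
 \partial h(u,v)=h(\text{face to the left of }uv)-h(\text{face to the right of }uv),
\]
whose net outflow is zero everywhere. Conversely, every flow with zero net
outflows is a sum of directed cycles, and hence equals $\partial h$ where $h$
is its winding number.

For a $BR$-matching $M$ and a height function $h$ on $\A$, put
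$F_M(h)=w(M+\partial h)$. Then $F_M(h)\ge\opt$, and adding a constant to $h$
does not change $F_M(h)$. Moreover,
\begin{equation}\label{eq:sub}
 F_M(\max(g,h))+F_M(\min(g,h))\le F_M(g)+F_M(h).
\end{equation}
Indeed, on each edge the values of $\partial\max(g,h)$ and $\partial\min(g,h)$
lie between those of $\partial g$ and $\partial h$ and have the same sum, and
$t\mapsto|m+t|$ is convex for every $m$.

A \emph{steepest step} replaces $M$ by $M+\partial h$, where $h$ minimizes
$F_M$ among all height functions with values in $\{0,1\}$. For a general such
$h$, the flow $M+\partial h$ may bend at crossing points, pass through points of
$P$, and cross $M$. The following lemma, proved in Section~\ref{sec:key}, says
that a minimizer does none of this.

\begin{lemma}\label{lem:key}
Every steepest step from a $BR$-matching $M$ yields a $BR$-matching compatible
with $M$.
\end{lemma}

We also need a bound on the heights that separate two matchings.

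\begin{lemma}\label{lem:range}
If $M$ and $M^*=M+\partial g$ are $BR$-matchings, then $\max g-\min g\le n$.
\end{lemma}
\begin{proof}
Choose points $s$ and $t$ in faces where $g$ is smallest and largest, such that
their line $\ell$ avoids $V$. On the way from $s$ to $t$, each unit of increase
of $g$ comes from crossing an edge of $M^*$ from its right to its left, or an
edge of $M$ from its left to its right. The red endpoints of the edges of the
first kind lie on one side of $\ell$, and those of the second kind lie on the
other side. Hence all these edges have distinct red endpoints, and there are at
most $n$ of them.
\end{proof}

\begin{theorem}[Fixed Matching Theorem]\label{thm:main}
Let $P$ be a set of $2n$ points in general position. Let $M$ be a
$BR$-matching on $P=B\cup R$, or a perfect matching on the uncolored set $P$,
and let $\opt$ be the minimum weight of a matching of the same kind. There is a
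transformation $M=M_0,\dots,M_k$ with $k\le n$, $w(M_k)=\opt$, and
\[
 w(M_{i+1})-\opt\le\Bigl(1-\frac1n\Bigr)\bigl(w(M_i)-\opt\bigr)
 \qquad\text{for } 0\le i<k .
\]
In particular, $M$ has minimum weight if and only if no matching of the same
kind that is compatible with $M$ is lighter.
\end{theorem}
\begin{proof}
First let $M$ be a $BR$-matching. Let $r(M)$ be the least value of
$\max g-\min g$ over all height functions $g$ with $F_M(g)=\opt$. Then
$r(M)\le n$ by Lemma~\ref{lem:range}, and $r(M)=0$ exactly if $w(M)=\opt$.
Suppose that $r=r(M)\ge1$, and choose such a function $g$ with values in
$\{0,\dots,r\}$. Let $M'=M+\partial h$ result from a steepest step. By
Lemma~\ref{lem:key}, $M'$ is a $BR$-matching compatible with $M$.

We claim that $r(M')\le r-1$. Apply~\eqref{eq:sub} to $g-r+1$ and $h$. Their
maximum has values in $\{0,1\}$, so its value under $F_M$ is at least $F_M(h)$.
Hence their minimum has value at most $F_M(g)=\opt$. Adding $r-1$, we get
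$F_M(g')=\opt$ for
\[
 g'=\min(g,\,h+r-1)\ge0 .
\]
Now apply~\eqref{eq:sub} to $g'$ and $h$. This time their minimum has values in
$\{0,1\}$, so $g''=\max(g',h)$ satisfies $F_M(g'')=\opt$. Since
$0\le g''-h\le r-1$ and $F_{M'}(g''-h)=F_M(g'')$, the claim follows.

Next write $g=g_1+\dots+g_r$, where $g_j$ is the indicator function of the
faces with $g\ge j$. On any edge, the nonzero values among
$\partial g_1,\dots,\partial g_r$ have the same sign. Convexity of
$t\mapsto|m+t|$ therefore gives
\begin{equation}\label{eq:gain}
 \opt-w(M)=F_M(g)-F_M(0)\ge\sum_{j=1}^r\bigl(F_M(g_j)-F_M(0)\bigr)
 \ge r\bigl(w(M')-w(M)\bigr).
\end{equation}
Thus $w(M')-\opt\le(1-1/r)(w(M)-\opt)$. Repeated steepest steps give the
required transformation.

Finally, let $P$ be uncolored, and let $M^*$ be a perfect matching of minimum
weight. The union of $M$ and $M^*$ consists of shared edges and even cycles. So
we can color $P$ such that both are $BR$-matchings. The minimum weight of a
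$BR$-matching is then $w(M^*)$, and the colored case applies.
\end{proof}

A steepest step can be computed without knowing the optimum. Let $x,y\in\{0,1\}$
be the heights to the left and right of an edge $uv$ of $\A$. The edge
contributes $(1+x-y)|uv|$ to $F_M$ if $M(u,v)=1$, and $|x-y|\,|uv|$ if
$M(u,v)=0$. Minimizing a sum of such terms is a minimum cut problem in a network
of size $O(n^4)$. Here and below, running times refer to the real RAM with
square roots.

\begin{corollary}\label{cor:level}
With or without colors, and for every $\lambda\ge\opt$, the following hold.
\begin{enumerate}
\item[(a)] The matchings of weight at most $\lambda$ induce a connected
subgraph of the transformation graph, of diameter at most $2n+1$.
\item[(b)] The triangulations of $P$ that contain a matching of weight at most
$\lambda$ induce a connected subgraph of the edge-flip graph.
\end{enumerate}
\end{corollary}
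\begin{proof}
For (a) it remains to show that two matchings of minimum weight are compatible.
As above, we may assume that both are $BR$-matchings. Their union is a
$2$-regular bipartite multigraph of weight $2\,\opt$. If two edges $r_1b_1$ and
$r_2b_2$ cross, then replacing them by $r_1b_2$ and $r_2b_1$ gives a lighter
multigraph of this kind. It splits into two pairings, one of weight less than
$\opt$, which is impossible.

For (b), recall that the triangulations containing a given plane graph are
connected by flips~\cite{leelin}. Two compatible matchings lie in a common
triangulation, so (b) follows from (a).
\end{proof}

There are point sets with two $BR$-matchings at distance $n/2$ in the
transformation graph~\cite{aloupis,linear}. Since optimal matchings are pairwise
compatible, one of the two needs at least $(n-2)/4$ steps to reach minimum
weight. So the bound on $k$ in Theorem~\ref{thm:main} is asymptotically tight
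for $BR$-matchings.

For uncolored points, our proof used an optimal matching to choose the colors.
The iteration of the fixed tree theorem avoids this. Let $\cross(M,N)$ count the
crossings between $M$ and $N$, and let $c(M)$ be the minimum of $\cross(M,M^*)$
over all perfect matchings $M^*$ of minimum weight. We prove the next theorem in
Section~\ref{sec:greedy}.

\begin{theorem}\label{thm:greedy}
Let $M$ be a perfect matching on an uncolored set $P$. A lightest perfect
matching compatible with $M$ can be computed in polynomial time. Every such
matching $M'$ has minimum weight or satisfies $c(M')<c(M)$. Hence, repeatedly
passing to a lightest compatible matching reaches minimum weight after at most
$c(M)+1\le n^2$ steps.
\end{theorem}

Two examples show the limits of Theorem~\ref{thm:main}. First, the number of
edges changed in a step cannot be bounded. Perturb a regular $2n$-gon slightly,
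so that its two matchings by sides have different weights. The only matching
that improves on the heavier one is the lighter one, and the two share no edge.

Second, the theorem fails for three colors, where each edge has to join two
different colors. Take the red points $x=(-2,0)$ and $p=(0,1)$, the blue points
$y=(2,0)$ and $q=(0,-1)$, and the green points $p'=(2,3)$ and $q'=(-2,-3)$. The
matching $\{xy,pp',qq'\}$ has weight $4+4\sqrt2\approx9.66$. Every segment from
$\{p,p'\}$ to $\{q,q'\}$ crosses $xy$. So the only other compatible matchings
are $\{py,p'x,qq'\}$ and $\{qx,q'y,pp'\}$, both of weight
$\sqrt5+5+2\sqrt2\approx10.06$. Yet $\{pq,p'y,q'x\}$ has weight $8$.

We do not know whether the bounds $n$ and $n^2$ are tight for uncolored points.
Our method also does not settle whether plane spanning paths or cycles are
connected by compatible steps.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

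Fix a $BR$-matching $M$. Cut its edges at the points of $V$, and call the parts
\emph{$M$-edges}. The shortcuts we are going to use need not lie in $\A$, so we
minimize over a larger finite family.

An \emph{$M$-map} is a pair $(G,h)$ such that
(1) $G$ is a plane graph on $V$ that contains all $M$-edges,
(2) $h$ is a height function on the faces of $G$ with values in $\{0,1\}$, and
(3) every edge of $G$ other than an $M$-edge has different heights on its two
sides.
The flow of the map is $\varphi=M+\partial h$, and its weight is $w(\varphi)$.
If only (1) and (2) hold, we can delete the edges that violate (3) without
changing the weight. In particular, every height function on $\A$ with values in
$\{0,1\}$ gives an $M$-map. There are finitely many $M$-maps, so there is a
lightest one.

A \emph{boundary edge} is an edge with different heights on its two sides. We
direct it so that height $1$ is on its left. A boundary edge that is not an
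$M$-edge is \emph{free}. A free edge carries one unit of flow in its direction.
An $M$-edge carries $0$, $1$, or $2$ units from red to blue, and it carries $0$
units exactly if it is a boundary edge directed against $M$.

Two consecutive edges around a vertex see the same height in the sector between
them. This gives the following.

\begin{observation}\label{obs:alt}
If two boundary edges are consecutive around a vertex $v$, then one enters $v$
and the other leaves $v$.
\end{observation}

\subsection{Shortcuts}

A \emph{corner} $avb$ of a plane graph consists of two edges $av$ and $vb$ that
bound a sector at $v$ of angle less than $\pi$ with no other edge at $v$ inside.

\begin{lemma}\label{lem:chain}
Let $avb$ be a corner of a plane graph $G$ with vertex set $W$. There is a path
$\gamma$ from $a$ to $b$ with vertices in $W$ such that $w(\gamma)<|av|+|vb|$,
the graph $G\cup\gamma$ is plane, and the open polygon $\Delta$ bounded by $av$,
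$vb$, and $\gamma$ is a face of $G\cup\gamma$.
\end{lemma}
\begin{proof}
Let $T$ be the closed triangle $avb$, and let $K$ be the convex hull of
$(W\cap T)\setminus\{v\}$. The edges $av$ and $vb$ have no vertices in their
interiors, so $K$ meets them only in $a$ and $b$. Let $\gamma$ be the part of
the boundary of $K$ from $a$ to $b$ that faces $v$, subdivided at all points of
$W$ on it. If $K$ is the segment $ab$, then $\gamma$ is this segment. The convex
set $K$ is properly contained in $T$ and hence has smaller perimeter. This gives
the length bound.

The polygon $\Delta$ is the interior of $T$ minus $K$, so it contains no vertex.
Let $e$ be an edge that meets the interior of $T$. It does not contain $v$,
since $avb$ is a corner, and it does not meet the interiors of $av$ and $vb$. So
each end of $e\cap T$ is a vertex other than $v$ or lies on $ab$. Thus
$e\cap T\subseteq K$, and no edge meets $\Delta$. In particular, no edge crosses
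$\gamma$. An edge that overlaps an edge of $\gamma$ equals it, because neither
has a vertex in its interior.
\end{proof}

\begin{lemma}\label{lem:corner}
A lightest $M$-map has no corner $avb$ such that $\varphi(a,v)>0$,
$\varphi(v,b)>0$, and at least one of $av$ and $vb$ is free.
\end{lemma}
\begin{proof}
Suppose there is such a corner, and add the path $\gamma$ of
Lemma~\ref{lem:chain}. The free edge is directed along the path $a,v,b$. So
$\Delta$ has height $1$ if it lies to the left of this path, and height $0$ if
it lies to the right. Change the height of $\Delta$ to the other value. In both
cases this removes one unit of flow from $a,v,b$ and adds one unit along
$\gamma$ from $a$ to $b$. The weight drops by at least
$|av|+|vb|-w(\gamma)>0$. Deleting the edges that violate (3) gives a lighter
$M$-map, a contradiction.
\end{proof}

\subsection{The vertices of a lightest map}

In this subsection $(G,h)$ is a lightest $M$-map. We treat the three kinds of
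vertices in turn.

\begin{lemma}\label{lem:off}
Let $v\in V$ lie on no edge of $M$. Then $v$ is isolated, or it has exactly two
edges, which are opposite to each other, one entering and one leaving $v$.
\end{lemma}
\begin{proof}
All edges at $v$ are free. The height changes across each of them, so their
number is even, and they enter and leave alternately. By
Lemma~\ref{lem:corner}, no sector between them has angle less than $\pi$.
\end{proof}

\begin{lemma}\label{lem:on}
No free edge is incident to a vertex $v$ in the interior of an edge of $M$.
\end{lemma}
\begin{proof}
Let $e^-$ and $e^+$ be the $M$-edges at $v$, on the red and on the blue side of
$v$, respectively. Suppose that there are free edges at $v$ on one side of their
common line. All sectors on this side have angle less than $\pi$. Two
consecutive free edges on this side would contradict
Observation~\ref{obs:alt} and Lemma~\ref{lem:corner}. So there is just one,
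say $f$, and it forms corners with both $e^-$ and $e^+$.

Suppose that $f$ enters $v$. By Observation~\ref{obs:alt}, $e^+$ is not a
boundary edge entering $v$. Hence $e^+$ carries positive flow out of $v$,
contradicting Lemma~\ref{lem:corner}. If $f$ leaves $v$, then in the same way
$e^-$ carries positive flow into $v$, again a contradiction.
\end{proof}

By these two lemmas, every free edge extends to a directed segment between two
points of $P$ that consists of free edges. We call it a \emph{free segment}. The
lemmas also show that a free segment crosses neither an edge of $M$ nor another
free segment.

\begin{lemma}\label{lem:ends}
Every free segment starts at a red point and ends at a blue point.
\end{lemma}
\begin{proof}
Suppose that a free edge $f$ enters a red point $v$. There is at least one other
edge at $v$, namely an $M$-edge. Let $e$ be a neighbor of $f$ in the cyclic
order around $v$. By Observation~\ref{obs:alt}, $e$ is not a boundary edge
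entering $v$. Whether $e$ is free or an $M$-edge, it therefore carries positive
flow out of $v$. By Lemma~\ref{lem:corner}, both sectors next to $f$ have angle
at least $\pi$. So $f$ and an $M$-edge are opposite to each other. Then the free
segment through $f$ and an edge of $M$ give three collinear points of $P$, which
is impossible.

The same argument with all directions reversed shows that no free edge leaves a
blue point.
\end{proof}

\subsection{Putting things together}

\noindent\textbf{Lemma~\ref{lem:key}.} \emph{Every steepest step from a
$BR$-matching $M$ yields a $BR$-matching compatible with $M$.}

\begin{proof}
Let $(G,h)$ be any lightest $M$-map. Its edges lie on edges of $M$ or on free
segments, so $G\subseteq\A$, and $h$ is also a height function on $\A$. Hence
the minimum weight of an $M$-map is attained on $\A$. It follows that every
steepest step comes from a lightest $M$-map, and it suffices to describe the
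flow $\varphi$ of such a map.

By Lemma~\ref{lem:on}, the height is constant along each side of an edge of $M$.
So along this edge $\varphi$ sends a constant nonnegative amount from red to
blue. By Lemma~\ref{lem:ends}, the rest of $\varphi$ consists of segments from
red to blue points. All these segments together with $M$ form a plane graph on
$P$. Since each red point sends one unit and each blue point receives one unit,
$\varphi$ is a $BR$-matching.
\end{proof}

Only the last sentence of this proof uses that each point has a single edge in
$M$. This lets us extend the optimality criterion. Give positive masses to a set
of red and blue points in general position, with the same total for both colors.
A \emph{transportation plan} moves the red mass to the blue points along
segments, at a cost of mass times distance. Its \emph{support} is the set of
segments that it uses.

\begin{corollary}
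If a transportation plan with plane support is not optimal, then there is a
cheaper plan such that the union of the two supports is plane.
\end{corollary}
\begin{proof}
Let $M$ be the flow that sends one unit from red to blue along each segment of
the support. The given plan can be improved along a cycle that reduces the
amounts only on segments of the support. The same cycle improves $M$. So $M$ is
not a lightest flow on $\A$ with its net outflows.

The derivation of~\eqref{eq:gain} applies to $M$ and a lightest such flow, and
shows that a steepest step gives a flow $\varphi$ with $w(\varphi)<w(M)$. The
arguments of this section show that $\varphi$ sends nonnegative amounts along
red-to-blue segments, which form a plane graph together with $M$. Adding a small
positive multiple of $\varphi-M$ to the given plan proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

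Now $P$ is uncolored, and $M$ is a perfect matching on $P$. In a graph whose
vertex set contains $P$, a \emph{join} is a set of edges whose vertices of odd
degree are exactly the points of $P$. A join contains $n$ edge-disjoint paths
that pair up $P$, so its weight is at least $\opt$. If a path or a join has two
non-collinear edges at a point $z\notin P$, we can \emph{cut the bend}: replace
short parts of the two edges next to $z$ by the third side of their triangle.
The result is again a path or a join, and it is strictly lighter.

\subsection{Lightest compatible matchings}

The \emph{visibility graph} $\Vis(M)$ consists of all segments between points of
$P$ that cross no edge of $M$, including the edges of $M$. A polygonal path
between two points of $P$ \emph{avoids} $M$ if it meets the edges of $M$ only in
its own endpoints. We use the standard fact on shortest paths among obstacles
that such a path is at least as long as some path in $\Vis(M)$ with the same
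endpoints~\cite[Chapter~15]{deberg}.

\begin{lemma}\label{lem:join}
Every lightest join $J$ of $\Vis(M)$ is a perfect matching compatible with $M$.
\end{lemma}
\begin{proof}
Suppose that two edges $ab$ and $cd$ of $J$ cross in $z$. Neither belongs to
$M$, so the paths $a,z,c$ and $b,z,d$ avoid $M$, also after we cut their bends.
Hence $\Vis(M)$ contains paths from $a$ to $c$ and from $b$ to $d$ of total
length less than $|ab|+|cd|$. The symmetric difference of these paths and
$J\setminus\{ab,cd\}$ is a lighter join. So $J\cup M$ is plane.

Suppose that a point $v$ has degree at least three in $J$. Among the sectors
between its edges in $J$, at most one has angle at least $\pi$, and at most one
has the edge of $M$ at $v$ in its interior. So two edges $av,vb\in J$ form a
corner of $J\cup M$. Lemma~\ref{lem:chain}, with $W=P$, gives a shorter path
from $a$ to $b$ in $\Vis(M)$, and again we obtain a lighter join. As all degrees
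in $J$ are odd, they all equal one.
\end{proof}

Every perfect matching compatible with $M$ is a join of $\Vis(M)$. So the
lightest compatible matchings are exactly the lightest joins of $\Vis(M)$. A
lightest join in a graph with nonnegative weights can be found in polynomial
time~\cite{edmonds}. This proves the first statement of the theorem.

\subsection{Counting crossings with an optimal matching}

Let $M'$ be a lightest perfect matching compatible with $M$, and assume that
$w(M')>\opt$. Among the matchings $M^*$ of minimum weight with
$\cross(M,M^*)=c(M)$, choose one that shares the most edges with $M'$. We show
that $\cross(M',M^*)<\cross(M,M^*)$. Suppose otherwise.

Let $H$ be the plane graph obtained from the edges that lie in exactly one of
$M'$ and $M^*$, by cutting them into \emph{pieces} at their crossings. It has
some number $p>0$ of vertices of degree two, and $c'=\cross(M',M^*)$ vertices of
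degree four. So it has $p+c'$ vertices and $p+2c'$ pieces.

Direct the edges of $M$ arbitrarily. For each crossing $z$ of an edge $e\in M$
with an edge $f\in M^*$, we discard one piece of $f$. Note that $f\notin M'$,
since $M'$ is compatible with $M$.
\begin{itemize}
\item If $e\notin M'$, then $z$ is interior to a piece of $f$. We discard that
piece.
\item If $e\in M'$, then $z$ is a vertex of $H$. We discard the piece of $f$
that leaves $z$ to the right of $e$.
\end{itemize}
At most $\cross(M,M^*)\le c'$ pieces are discarded. At least as many pieces
remain as $H$ has vertices, so the remaining pieces contain a simple cycle $Z$.

Let $J'$ and $J^*$ be the symmetric differences of $Z$ with $M'$ and with $M^*$,
taken piece by piece. Both are joins, and
\begin{equation}\label{eq:swap}
 w(J')+w(J^*)=w(M')+w(M^*).
\end{equation}
We know that $w(J^*)\ge w(M^*)$. We claim that also $w(J')\ge w(M')$. Every
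point of $P$ has degree one in $J'$. Consider $n$ edge-disjoint paths in $J'$
that pair up $P$, and take one that is not itself an edge of $M$. Apart from its
endpoints, it meets $M$ only on edges of $M\cap M'$, and it reaches and leaves
such an edge only on the left side. Pushing these parts slightly to the left
gives a path that avoids $M$, at an arbitrarily small increase in length. So the
paths can be replaced by paths in $\Vis(M)$ that are no longer. Their symmetric
difference is a join of $\Vis(M)$, and the claim follows from
Lemma~\ref{lem:join}.

By~\eqref{eq:swap}, both inequalities are equalities. Suppose that $Z$ passes
through a vertex $z$ of degree four. If one of its two pieces at $z$ belongs to
$M'$, then $J^*$ has two non-collinear pieces at $z$. Cutting this bend gives a
join lighter than $M^*$, which is impossible. Otherwise both pieces belong to
$M^*$. Then neither was discarded, so $z$ does not lie on $M$, and $J'$ contains
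all four pieces at $z$. The argument above applies to the join obtained by
cutting a bend of $J'$ at $z$. It gives $w(J')>w(M')$, again a contradiction.

Therefore $Z$ consists of whole edges, taken alternately from $M'$ and $M^*$.
Then $J^*$ is a perfect matching of minimum weight. Its new edges come from $M'$
and do not cross $M$, so $\cross(M,J^*)\le c(M)$. It also shares more edges with
$M'$ than $M^*$ does, contrary to the choice of $M^*$.

We conclude that $c(M')\le\cross(M',M^*)<c(M)$. Every step that does not reach
minimum weight thus lowers $c$. Since $0\le c(M)\le n(n-1)$, this completes the
proof of Theorem~\ref{thm:greedy}.\qed

\end{document}
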